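\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}

\title{Entanglement capacity of IR geometries with positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much entanglement can be redistributed by modifying the IR region of a time-symmetric AdS$_3$ slice, with no symmetry assumed for the modification. For matter of non-negative energy density and total mass $M$, the two-point partial entanglement entropy splits into a universal part, which no modification can reduce, and a non-negative remainder. The remainder always has weight $\frac{\pi c}{3}\sqrt m\coth\frac{\pi\sqrt m}{2}$, where $m=12M/c-1$. This is the area of the entanglement shadow of mass $M$ divided by $4G$. It is the exact entanglement capacity of any IR region larger than an explicit threshold, below which the capacity vanishes. Unlike the previously proposed area law, it does not grow with the IR region, and it never exceeds $\pi^2M$. We also obtain the optimal lower bound on the entropy of every interval, whose extremal geometry contains two antipodal particles. Finally, we find the exact capacity when no energy condition is imposed. For a vacuum exterior it is more than twice the value given by the area law.
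\end{abstract}

\section{Introduction}

The Ryu--Takayanagi (RT) formula \cite{RT} ties the entanglement of a holographic state to the geometry of a bulk slice. In AdS$_3$/CFT$_2$ this relation can be resolved scale by scale. The conditional mutual information of two infinitesimal intervals, conditioned on the interval between them, defines a density of entanglement on pairs of boundary points. It is known as the Crofton density \cite{Czech} or the two-point partial entanglement entropy (PEE) \cite{Wen}.

Ju, Lai, Liu, Pan and Sun \cite{Ju} used this density to study the replacement of a central (IR) region of the slice at fixed exterior. They worked out two rotationally symmetric replacements in vacuum AdS. A hemisphere moves the long-scale entanglement to antipodal pairs, while a region of very negative curvature moves it to a critical length. The weight moved by the hemisphere is $\mathrm{Area}(\partial\Omega)/4G$, where $\Omega$ is the IR region. They identified it with the entanglement capacity of $\Omega$, the largest amount that can be modified. Later work developed this picture into a method of metric reconstruction \cite{Ji} and extended the two examples to multipartite measures \cite{Ju2}.

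Two questions remain. First, the capacity was read off from one example, so it is not known to bound a general modification. Second, both examples need negative energy density, so they do not tell us what ordinary matter can do.

In this paper we answer both questions, allowing an arbitrary metric on the IR disc and an exterior of any mass $M\ge0$. Our main result is that, for non-negative energy density, the two-point PEE has the form
\begin{equation}\label{main}
\I=\I_0+\nu,\qquad \nu\ge0,\qquad \int\nu=\C(M)=\frac{\mathrm{Area}(\text{entanglement shadow})}{4G}.
\end{equation}
Here $\I_0$ depends only on $M$, and the shadow is that of the conical defect or BTZ geometry of the same mass \cite{Ent,Shadow}. We show that $\C(M)$ is the exact capacity above a threshold size of the IR region. We also find the sharp lower bound on the entropy of each interval. Without an energy condition, we compute the exact capacity and find that it exceeds the area law of \cite{Ju}.

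Several ingredients have earlier sources. That the thermal entropy bounds the interval entropy from above follows from relative entropy \cite{Lashkari}, and was derived from the weak energy condition for static symmetric geometries in \cite{MS}. We need this bound without symmetry and obtain it from a spatial analogue of the two-dimensional quantum null energy condition \cite{KL}. The vacuum entropy obeys a Liouville equation \cite{deBoer}, whose perturbations are sourced by bulk energy \cite{Czech2}. Ma \cite{Ma} recently used this relation, together with geodesic focusing, to constrain the bulk energy on a fixed branch of RT surfaces. Our argument is global and includes RT phase transitions. Lenses are known to minimize area and inradius among convex domains with curvature bounds \cite{Borisenko,Drach}, and the two-point maximum principle that we apply to them is borrowed from work on curve shortening \cite{AB}. To our knowledge, the decomposition \eqref{main}, the exact capacities and the entropy lower bound are new.

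The paper is organized as follows. Section 2 sets up the problem, constructs two extremal geometries and derives constraints on RT surfaces in a general one. Section 3 uses these constraints to find the entanglement structure and the capacity. Section 4 contains the conclusions.

\section{Modifying IR geometry with positive energy}

In this section we describe the allowed IR geometries. We first construct the two that will turn out to be extremal, and then treat the general case.

\subsection{Basic setups}

We set the AdS radius and the radius of the boundary circle to one, so that $c=3/2G$. As in \cite{Ju}, we apply the classical RT formula on a slice with zero extrinsic curvature. Outside the IR region the metric is
\begin{equation}\label{ext}
ds^2=\frac{dr^2}{r^2-m}+r^2d\theta^2,\qquad r\ge R,\qquad m=8GM-1 .
\end{equation}
Here $M\ge0$ is the energy above the vacuum, $R>0$, and $q\equiv\sqrt{R^2-m}>0$. The IR region $\Omega$ is a disc with any metric that joins \eqref{ext} smoothly. Its Gaussian curvature $K$ and the matter energy density $\mu$ are related by the Hamiltonian constraint $K+1=8\pi G\mu$. We call the geometry \emph{admissible} if $\mu\ge0$, that is,
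\begin{equation}\label{wec}
K\ge-1 .
\end{equation}
Any such slice is initial data for dust at rest. An IR region of another shape can be enclosed in a circle, so the inequalities below apply to it too.

For $r\ge R$, the circle of radius $r$ has geodesic curvature $k_r=\sqrt{r^2-m}/r>0$. Hence a shortest geodesic between two of its points stays inside it and meets it transversally, and a geodesic that leaves $\Omega$ never returns. Let $d_r(x,y)$ be the distance between the points at angles $x$ and $y$ on this circle. The entropy of the interval with endpoints $x,y$ is
\begin{equation}\label{lam}
S=\frac c3\log\frac{\lambda}{\epsilon},\qquad \lambda(x,y)=\lim_{r\to\infty}\frac{e^{d_r(x,y)/2}}{r}.
\end{equation}
We write $L\in(0,\pi]$ for the angular distance between $x$ and $y$.

Exterior geodesics are described by the function
\begin{equation}
\sigma(L)=\frac{2}{\sqrt m}\sinh\frac{\sqrt m\,L}{2},\qquad \sigma''=\frac m4\sigma,\qquad \sigma'^2=1+\frac m4\sigma^2 .
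\end{equation}
It is trigonometric for $m<0$, and all formulas at $m=0$ are understood as limits. In the exterior, the angular momentum $p=r\cos\varphi$ is conserved, where $\varphi$ is the angle between the geodesic and the circles. A geodesic that stays in the exterior and sweeps an angle $\Theta$ has
\begin{equation}\label{extgeo}
\lambda=\sigma(\Theta),\qquad r_{\min}=|p|=\frac{2\sigma'(\Theta)}{\sigma(\Theta)}=\sqrt{m+\frac4{\sigma(\Theta)^2}} .
\end{equation}
The first quantity increases with $\Theta$ and the second decreases. A geodesic that meets $\Omega$ has $|p|\le R$. The angular momenta at the ends of a shortest geodesic are therefore bounded, uniformly in the cutoff, when $L$ is bounded away from zero. They are the derivatives of $d_r$, so $d_r$ is uniformly Lipschitz there. Moreover, $d_r-2\log(r+\sqrt{r^2-m})$ is non-increasing in $r$, as one sees by appending radial segments. Thus the limit in \eqref{lam} is locally uniform for $x\neq y$.

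A curve that meets $\Omega$ is at least as long as two radial legs, which give $\lambda_R=2/(R+q)$. So for every IR geometry, admissible or not,
\begin{equation}\label{short}
\lambda\ge\min\{\sigma(L),\lambda_R\},\qquad\text{and}\qquad \lambda=\sigma(L)\ \text{ if }\ \sigma(L)\le\lambda_R .
\end{equation}
In the second statement the exterior geodesic exists, because \eqref{extgeo} gives
\begin{equation}\label{pR}
r_{\min}\ge p_R\equiv\sqrt{2R(R+q)}>R .
\end{equation}

We will also use the rotationally symmetric metrics obtained by replacing $m$ in \eqref{ext} with a function $m(r)<r^2$. They have $K+1=m'(r)/2r$. They are smooth and admissible when $m(r)$ is smooth, non-decreasing and equal to $-1$ near $r=0$. In particular, a cone point of angle less than $2\pi$ can be smoothed inside an arbitrarily small disc without violating \eqref{wec}.

\subsection{The central case}

The first extremal geometry hides all the matter from the RT surfaces, so that
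\begin{equation}\label{central}
\lambda=\sigma(L)\qquad\text{for all }0<L\le\pi .
\end{equation}
For $M=0$ it is the vacuum. For $-1<m\le0$, we let $m(r)$ rise from $-1$ to $m$ inside a small radius $r_0$. For small $r_0$ we have $2/(r_0+\sqrt{r_0^2-m})>\sigma(\pi)$, so \eqref{central} follows from \eqref{short} with $r_0$ in place of $R$.

For $m>0$, we continue the exterior through its throat as $ds^2=d\rho^2+m\cosh^2\!\rho\,d\theta^2$, down to $\rho=-\rho_0$. There we close it with a rotationally symmetric cap obeying \eqref{wec}. Curves that reach the cap have $\lambda\ge2e^{\rho_0}/\sqrt m$, so \eqref{central} holds for large $\rho_0$.

In this geometry no RT surface penetrates below the radius
\begin{equation}\label{rs}
r_s=\frac{2\sigma'(\pi)}{\sigma(\pi)}=\sqrt m\coth\frac{\pi\sqrt m}{2},
\end{equation}
which bounds the entanglement shadow. It vanishes only for $M=0$. We write $q_s=\sqrt{r_s^2-m}=2/\sigma(\pi)$.

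\subsection{The lens case}

The second extremal geometry puts all the matter into two particles at antipodal points on the edge of $\Omega$. In this subsection $M>0$.

\subsubsection{Geometry}

Fix a geodesic axis in the hyperbolic plane $\mathbb H^2$. Start a curve of constant geodesic curvature $k=q/R$ on the axis, bending toward it, at the angle $\alpha\in(0,\pi/2)$ given by
\begin{equation}
\tan\alpha=\frac q{r_s}.
\end{equation}
Let $s=R\theta$ be the arclength, $H$ the signed distance from the axis, and $z=\sinh H$. Since $z$ is a linear function on the hyperboloid, its derivative $n$ along the inward normal of the curve satisfies
\begin{equation}\label{frenet}
z_{ss}=z+kn,\qquad n_s=-kz_s,\qquad z_s^2+n^2=1+z^2 .
\end{equation}
In terms of $\theta$ this gives $z'''=mz'$, with $z(0)=0$, $z'(0)=R\sin\alpha$ and $z''(0)=-qR\cos\alpha$. The solution is
\begin{equation}\label{z}
z(\theta)=R\sin\alpha\,\frac{\sigma(\theta)\sigma(\pi-\theta)}{\sigma(\pi)} .
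\end{equation}
So the curve returns to the axis after a length $\pi R$. With its mirror image it bounds a convex lens, with vertices at $\theta=0,\pi$. The chord between the points $\pm\Delta/2$ has length
\begin{equation}
\psi(\Delta)=2H(\Delta/2),\qquad 0\le\Delta\le2\pi .
\end{equation}
From \eqref{frenet} and \eqref{z}, $n$ is a positive multiple of $(\frac m2-R^2)\sigma(\theta)\sigma(\pi-\theta)-2\sigma'(\theta)\sigma'(\pi-\theta)$, which is negative on $[0,\pi]$. Hence $n=-\cosh H\sqrt{1-H_s^2}$, and
\begin{equation}\label{Heq}
|H_s|<1,\qquad H_{ss}=(1-H_s^2)\tanh H-k\sqrt{1-H_s^2}.
\end{equation}

We now glue the lens into the exterior. The lengths and curvatures of the edges match, so the result is smooth with $K=-1$ except at the two vertices. These are cone points of angle $\pi+2\alpha<2\pi$, that is, particles of positive mass.

\subsubsection{Phase transition of RT surfaces}

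The lens geometry is the double of its half $\Pi=\{0\le\theta\le\pi\}$. The boundary of $\Pi$ consists of the two radial rays $\theta=0,\pi$ and the axis segment between the particles. Its two corners have angle $\alpha+\pi/2<\pi$. A complete, simply connected hyperbolic surface with locally convex boundary is isometric to a convex subset of $\mathbb H^2$ \cite{CEG}, so $\Pi$ is an intersection of three half-planes. The distance from a point to its mirror image is therefore twice the least of its distances to three lines.

The hyperbolic sine of each distance is a linear function on the hyperboloid. In the exterior it is thus a combination of $\sqrt{r^2-m}$, $r\cosh\sqrt m\theta$ and $r\sinh\sqrt m\theta$. For the two rays it is $r\sigma(2\theta)/2$ and $r\sigma(2\pi-2\theta)/2$. For the axis it is the combination that reduces to \eqref{z} at $r=R$,
\begin{equation}
z(r,\theta)=\sin\alpha\left[r\,\frac{\sigma(\theta)\sigma(\pi-\theta)}{\sigma(\pi)}+\frac{r_s}{m}\left(\frac Rq\sqrt{r^2-m}-r\right)\right].
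\end{equation}
Now take $\theta=L/2$ and $r\to\infty$, and use $\sigma(2\pi-L)\ge\sigma(L)$. An interval centered on a particle has $\lambda=\min\{\sigma(L),\Lambda(L)\}$, where
\begin{equation}\label{Lambda}
\Lambda(L)=2\sin\alpha\,\frac{\sigma(L/2)\,\sigma(\pi-L/2)}{\sigma(\pi)}+\frac{2\cos\alpha}{R+q}.
\end{equation}
In the first phase the RT surface passes outside the particle, and in the second it passes between the two particles.

Differentiation gives $\Lambda''-\frac m4\Lambda=-\frac R2\cos\alpha<0$. The Wronskian $\Lambda'\sigma-\Lambda\sigma'$ thus starts at $-\Lambda(0)<0$ and decreases, so $\Lambda/\sigma$ is strictly decreasing. There is at most one transition, and it occurs at $L<\pi$ exactly when $\Lambda(\pi)<\sigma(\pi)$. Since
\[
\Lambda(\pi)=\frac{2\sqrt{q^2+r_s^2}}{Rr_s+qq_s},\qquad \sigma(\pi)=\frac2{q_s},
\]
this condition is
\begin{equation}\label{threshold}
2Rq\,q_s+r_sR^2>r_sq_s^2 .
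\end{equation}
The left side increases with $R$, so \eqref{threshold} has the form $R>R_0(M)$. It holds at $R=r_s$, so $R_0<r_s$. For small mass, $R_0\simeq r_s/2$. For $m>0$ with $\sinh(\pi\sqrt m/2)\ge1$, it holds for all $R>\sqrt m$.

\subsection{Constraints on RT surfaces in a general IR geometry}

Consider any admissible geometry and any $r\ge R$. Let a shortest geodesic of length $d=d_r(x,y)$ make angles $\varphi_1,\varphi_2\in(0,\pi)$ with the arc from $x$ to $y$. Move its endpoints to $x-at$ and $y+bt$. For the normal component of the variation field, choose the solution of $V''=V$ with end values $V_1=ra\sin\varphi_1$ and $V_2=rb\sin\varphi_2$. By \eqref{wec},
\[
\int(V'^2-KV^2)\le\int(V'^2+V^2)=(V_1^2+V_2^2)\coth d-\frac{2V_1V_2}{\sinh d}.
\]
The distance cannot exceed the length of the varied curve. The first and second variation formulas therefore give
\begin{align}
d_r(x-at,y+bt)&\le d+tr(a\cos\varphi_1+b\cos\varphi_2)+\tfrac12t^2r^2Q+o(t^2),\label{var}\\
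Q&=(a^2\sin^2\varphi_1+b^2\sin^2\varphi_2)\coth d-\frac{2ab\sin\varphi_1\sin\varphi_2}{\sinh d}\nonumber\\
&\qquad-k_r(a^2\sin\varphi_1+b^2\sin\varphi_2).\nonumber
\end{align}
This holds even where $d_r$ is not differentiable, as at a phase transition. We now derive three constraints.

\paragraph{I. Moving one endpoint.} We claim that, as distributions on $x<y<x+2\pi$,
\begin{equation}\label{hill}
\partial_y^2\lambda\le\frac m4\lambda .
\end{equation}
Take $a=0$, $b=1$ and $p=r\cos\varphi_2$. Away from coincident endpoints, $p$ is bounded and $\coth d=1+O(r^{-4})$. Expanding $\sin\varphi_2$ and $k_r$ gives $r^2Q=\frac12(m-p^2)+O(r^{-2})$. The function $e^{d_r/2}/r$ is thus bounded above near each $y$, to second order, by a tangent quadratic whose second derivative is $(\frac m4+O(r^{-2}))\,e^{d_r/2}/r$. A continuous function with this property obeys the same inequality as a distribution, because subtracting a double integral of the bound leaves a concave function. Letting $r\to\infty$ gives \eqref{hill}.

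\paragraph{II. The mixed derivative.} We claim that, as measures on $x\ne y$,
\begin{equation}\label{liouville}
\partial_x\partial_y\log\lambda\ge\frac{1}{\lambda^2}.
\end{equation}
For $x<x'<y<y'<x+2\pi$, the geodesics $xy$ and $x'y'$ cross. Reconnecting them gives strong subadditivity \cite{HT},
\[
d_r(x,y)+d_r(x',y')\ge d_r(x',y)+d_r(x,y').
\]
So $\partial_x\partial_yd_r$ is a non-negative measure.

Call a pair $(x,y)$ regular if it has a unique shortest geodesic and its endpoints are not conjugate along it. Almost every pair is regular. Indeed, two shortest geodesics leave $x$ at different angles, so the Lipschitz function $d_r$ is not differentiable at such a pair. These pairs have measure zero by Rademacher's theorem. Conjugate pairs are critical values of the smooth map $(x,\varphi_1)\mapsto(x,y)$, and have measure zero by Sard's theorem.

Near a regular pair all shortest geodesics are close to the given one, so $d_r$ is smooth there by the inverse function theorem. Let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=1$. Then $\partial_xd_r=-r\cos\varphi_1$ and $r\sin\varphi_2\,|\partial y/\partial\varphi_1|=J(d)$. Since $J>0$ along the geodesic and $J''=-KJ\le J$, we have $J(d)\le\sinh d$. Therefore
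\[
\partial_x\partial_yd_r=\frac{r^2\sin\varphi_1\sin\varphi_2}{J(d)}\ge\frac{r^2\sin\varphi_1\sin\varphi_2}{\sinh d}.
\]
The irregular pairs can only add non-negative weight, so this inequality holds between measures. As $r\to\infty$, the left side tends to $2\partial_x\partial_y\log\lambda$ and the right side tends locally uniformly to $2/\lambda^2$. This proves \eqref{liouville}.

\paragraph{III. Chords of the IR region.} For $M>0$, we claim that no chord of $\Omega$ is shorter than the corresponding symmetric chord of the lens:
\begin{equation}\label{chord}
d_R(x,y)\ge\psi(y-x),\qquad 0\le y-x\le2\pi .
\end{equation}
The difference $d_R-\psi$ vanishes at $y-x=0$ and $y-x=2\pi$. Suppose that it has a negative minimum. At that point, the first-order terms of \eqref{var} for arbitrary $a,b$ force $\cos\varphi_1=\cos\varphi_2=H_s$, where $H$ is evaluated at $\theta=(y-x)/2$. The second-order terms with $a=b=1$ then give
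\[
2H_{ss}\le Q=2(1-H_s^2)\tanh\frac d2-2k\sqrt{1-H_s^2}.
\]
Comparing with \eqref{Heq}, we get $\tanh H\le\tanh(d/2)$. Hence $d\ge2H=\psi$, which is a contradiction.

\section{Entanglement structure}

In this section we turn the three constraints into statements about the boundary state. We begin with the entropy, pass to the two-point PEE, and then compute the capacity.

\subsection{Entanglement entropy}

For $M>0$, every interval in every admissible geometry obeys
\begin{equation}\label{range}
\boxed{\ \frac c3\log\frac{\min\{\sigma(L),\Lambda(L)\}}{\epsilon}\ \le\ S\ \le\ \frac c3\log\frac{\sigma(L)}{\epsilon}\ }
\end{equation}
and both bounds are optimal for every $R$, $M$ and $L$. The upper bound also holds for $M=0$.

To prove the upper bound, fix $x$ and put $y=x+L$. By \eqref{hill}, the Wronskian $\lambda'\sigma-\lambda\sigma'$ is non-increasing in $L$. By \eqref{short}, it vanishes for small $L$. So $\lambda/\sigma$ is non-increasing from its initial value $1$. The central case attains this bound.

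To prove the lower bound, we show that an RT surface at finite cutoff $r$ can be replaced by a curve in the lens geometry that is no longer. If it does not enter $\Omega$, a rotated copy centered on a particle will do. Otherwise it consists of a leg, a chord of $\Omega$ and a second leg. Let these sweep the angles $\beta_1$, $\Delta$ and $\beta_2$, with $0<\Delta<2\pi$ and $\beta_1+\Delta+\beta_2\equiv y-x\pmod{2\pi}$.

A leg with angular momentum $p\in(-R,R)$ sweeps the signed angle
\[
\beta(p)=\int_R^r\frac{p\,dr'}{r'\sqrt{r'^2-p^2}\sqrt{r'^2-m}},
\]
which increases with $p$. Its length $\ell$ satisfies $d\ell/d\beta=p$, so $\ell$ is a convex function of $\beta$. Replacing both legs by legs that sweep $(\beta_1+\beta_2)/2$ therefore does not increase the length. By \eqref{chord}, neither does replacing the chord by the lens chord between $\pm\Delta/2$.

The new curve joins mirror points $\pm\theta$ with $2\theta\equiv y-x\pmod{2\pi}$. By the two reflection symmetries of the lens geometry, these are equivalent to $\pm L/2$. Letting $r\to\infty$ and using section 2.3.2 gives the lower bound.

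To see that it is optimal, take the lens geometry with a radius $R'$ slightly less than $R$ and smooth its two cone points in small discs. This is an admissible geometry for the radius $R$. As the discs shrink and $R'\to R$, the entropy of the interval centered on a particle tends to the lower bound.

A geometry that is admissible for $R$ is admissible for all larger radii. Letting $R\to\infty$, so that $\alpha\to\pi/2$, we obtain a bound that depends only on the mass:
\begin{equation}\label{universal}
S\ge\frac c3\log\left[\frac{4\sinh\frac{\sqrt m\,L}{4}\,\sinh\frac{\sqrt m\,(2\pi-L)}{4}}{\epsilon\,\sqrt m\,\sinh\frac{\pi\sqrt m}{2}}\right].
\end{equation}
Here we used that the limit of $\Lambda/\sigma$ is non-increasing and starts at $1$. For large $m=(2\pi/\beta)^2$, the argument of the logarithm becomes $\frac{\beta}{\pi\epsilon}(1-e^{-\pi L/\beta})$, while that of the upper bound is $\frac{\beta}{\pi\epsilon}\sinh\frac{\pi L}{\beta}$. Positive energy can thus remove the whole volume-law term, but for $L\gg\beta$ it cannot remove the entanglement below the thermal length.

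\subsection{Fine entanglement structures}

The two-point PEE is the measure
\begin{equation}
\I=\frac12\partial_x\partial_yS=\frac c6\,\partial_x\partial_y\log\lambda
\end{equation}
on ordered pairs $x\neq y$. With ordered pairs, the capacity proposed in \cite{Ju} is $2\pi R/4G$. In the central case, $(\log\sigma)''=-1/\sigma^2$ and the kink at $L=\pi$ give
\begin{equation}\label{Icentral}
\I_{\rm cen}=\I_0+\frac c6\,r_s\,\delta(y-x-\pi),\qquad \I_0\equiv\frac{c}{6\,\sigma(L)^2}.
\end{equation}

In a general admissible geometry, \eqref{liouville} and $\lambda\le\sigma(L)$ imply $\I\ge\I_0$. To find the weight of the excess $\nu=\I-\I_0$, put $w=\log(\lambda/\sigma(L))$. By \eqref{short}, $w$ vanishes near $x=y$, so it is a continuous function on the torus. For any smooth $f(x)$, integration by parts gives
\begin{equation}\label{marg}
\int f(x)\,(\I-\I_{\rm cen})=\frac c6\int w\,\partial_x\partial_yf(x)\,dx\,dy=0 .
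\end{equation}
So $\nu$ has the same marginal as the antipodal term in \eqref{Icentral}. We conclude that, for every admissible geometry,
\begin{equation}\label{split}
\boxed{\ \I=\I_0+\nu,\qquad \nu\ge0,\qquad \nu(A\times S^1)=\frac c6\,r_s\,|A|\ }
\end{equation}
for every interval $A$. The total weight of $\nu$ is
\begin{equation}\label{cap}
\C(M)=\frac{2\pi r_s}{4G}=\frac{\pi c}{3}\sqrt m\coth\frac{\pi\sqrt m}{2}.
\end{equation}
Every admissible entanglement structure is therefore obtained from the central one by redistributing its antipodal entanglement alone.

For consecutive intervals $A,E,B$, the conditional mutual information is $I(A\!:\!B|E)=2\,\I(A\times B)$. When their total length is at most $\pi$, \eqref{split} gives
\begin{equation}\label{cmi}
0\le I(A\!:\!B|E)-\frac c3\log\frac{\sigma(|AE|)\,\sigma(|EB|)}{\sigma(|E|)\,\sigma(|AEB|)}\le\frac c3\,r_s\min\{|A|,|B|\}.
\end{equation}
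The logarithmic term equals $2\,\I_0(A\times B)$ and is strictly positive. The vanishing of conditional mutual information found in both extremal cases of \cite{Ju} is thus impossible with positive energy, at any mass.

For $M=0$ we have $r_s=0$ and hence $\nu=0$. Then $\partial_x\partial_yw=0$, and since $w$ vanishes near $x=y$, it vanishes everywhere. No admissible modification of a vacuum exterior changes any interval entropy, as expected from positivity of mass.

\subsection{Entanglement capacity of the IR region}

By \eqref{marg}, the difference between the PEE measures of two IR geometries has total weight zero. The amount of entanglement moved in passing from one to the other is the weight of its positive part,
\[
D=\tfrac12\|\I-\I'\|,
\]
where $\|\cdot\|$ is the total variation. For the vacuum and the hemisphere of \cite{Ju}, this is the quantity $2\pi R/4G$ computed there.

\subsubsection{Positive energy}

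By \eqref{split}, any two admissible geometries satisfy
\begin{equation}\label{Dbound}
D\le\C(M),
\end{equation}
however large the IR region is. For $M>0$, there are three statements about how much of this weight is available.

\paragraph{I. If $R\le R_0$, nothing can be modified.} In this case $\Lambda\ge\sigma$ on $(0,\pi]$, so the two bounds in \eqref{range} coincide. All admissible geometries have the same interval entropies.

\paragraph{II. If $R>R_0$, the entanglement that can be modified has weight exactly $\C(M)$.} More precisely, $\I_0$ is the largest measure lying below $\I$ for all admissible geometries.

Any such measure lies below $\I_{\rm cen}$, so we only need to show that it gives no weight to the antipodal line $L=\pi$. Take a smoothed lens geometry with $R_0<R'<R$, so that $\Lambda(\pi)<\sigma(\pi)$ at the radius $R'$. A curve between the boundary points $\pm\pi/2$ that touches one of the two radial rays has $\lambda\ge\sigma(\pi)$ before smoothing. So for small smoothing discs, and for all pairs near $(-\pi/2,\pi/2)$, the shortest geodesic avoids the rays and the discs.

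The complement of the rays in the lens geometry is simply connected and hyperbolic. Hence $\lambda$ is given near this pair by a distance in $\mathbb H^2$, and is smooth. An open arc of the antipodal line therefore has no weight in this geometry. Finitely many rotated copies of this arc cover the line, which proves the claim.

\paragraph{III. If $R>r_s$, a single modification moves the whole weight $\C(M)$.} Take any rotationally symmetric admissible geometry with $m(r)=-1$ for $r\le r_s$ and $m(r)=m$ for $r\ge R$. A geodesic with $p>0$ sweeps an angle $\Theta(p)$ given by
\begin{equation}\label{Theta}
\Theta(p)-\pi=2p\int_p^\infty\frac{dr}{r\sqrt{r^2-p^2}}\left[\frac1{\sqrt{r^2-m(r)}}-1\right].
\end{equation}
We show that $\Theta(p)<\pi$. For $p>r_s$, this follows from $m(r)\le m$ and \eqref{extgeo}.

For $p\le r_s$, the range $r<r_s$ contributes a non-positive amount. The contribution of $r>r_s$ is strictly less than
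\[
2p\int_{r_s}^\infty\frac{f(r)\,g(r)\,dr}{r\sqrt{r^2-r_s^2}},\qquad f=\frac1{\sqrt{r^2-m}}-1,\qquad g=\sqrt{\frac{r^2-r_s^2}{r^2-p^2}} .
\]
With $g$ replaced by a constant this integral vanishes, by the definition of $r_s$. Since $f$ changes sign once, from positive to negative, and $g$ is non-decreasing, the integral is non-positive. So $\Theta(p)<\pi$ for all $p>0$.

As $\Theta$ is continuous and tends to zero at large $p$, the angular momentum of the RT surface must tend to zero as $L\to\pi$. Because $dS/dL=cp/6$, the entropy has no kink there, and $\nu$ gives no weight to antipodal pairs. In the central case, $\nu$ gives all its weight to them. These two geometries saturate \eqref{Dbound}.

\medskip
The condition $R>r_s$ is exactly the condition for $\C(M)$ to be smaller than $\mathrm{Area}(\partial\Omega)/4G$. So our bound is attained whenever it improves on the area law.

The capacity has two simple limits. The expansion
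\[
r_s=\frac2\pi+\frac4\pi\sum_{j\ge1}\frac{m}{m+4j^2}
\]
shows that $r_s$ is concave in $m$. At $m=-1$ it has value $0$ and slope $\pi/4$. Hence
\begin{equation}
\C(M)\le\pi^2M ,
\end{equation}
with equality to first order in $M$. This has the form of a Bekenstein bound and does not involve $G$. For $m>0$ we have $\C=S_{BH}\coth(\pi\sqrt m/2)$, which approaches the entropy $S_{BH}=2\pi\sqrt m/4G$ of the BTZ black hole at large mass.

\subsubsection{No energy condition}

Finally, we allow any smooth metric on $\Omega$, as in \cite{Ju}. If $\lambda_R\ge\sigma(\pi)$, then \eqref{short} fixes all interval entropies. Otherwise, define $L_R<\pi$ by $\sigma(L_R)=\lambda_R$. We show that
\begin{equation}\label{free}
\sup D=\frac{2\pi p_R}{4G}=\frac{2\pi}{4G}\sqrt{2R(R+q)} .
\end{equation}

By \eqref{short}, all the measures $\I$ agree on $L<L_R$. They are non-negative by strong subadditivity. Equation \eqref{marg} does not use the energy condition, so they all give the same weight to the set $L\ge L_R$. In the central case this weight is $2\pi\cdot\frac c6\cdot2\sigma'(L_R)/\sigma(L_R)=2\pi p_R/4G$. This proves the upper bound.

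For the converse, let the diameter of $\Omega$ tend to zero, as in the hyperbolic extremal case of \cite{Ju}. Then $\lambda\to\min\{\sigma(L),\lambda_R\}$ locally uniformly, so all this weight moves to $L=L_R$. The measure $\I_{\rm cen}$ has no weight there. Since total variation is lower semicontinuous under such limits, \eqref{free} follows.

For a vacuum exterior, $q>R$ and so $p_R>2R$. The exact capacity is then more than twice $\mathrm{Area}(\partial\Omega)/4G$. The area counts only the pairs whose original RT surface crosses $\Omega$. Somewhat closer pairs can also be modified, because their RT surfaces can jump into $\Omega$.

\section{Conclusion and discussion}

We have determined the entanglement capacity of an IR region over all metrics on the disc. Without an energy condition it is given by \eqref{free}, and it grows with the region. With positive energy it is zero below the threshold \eqref{threshold}, and above the threshold it is the area of the entanglement shadow divided by $4G$. The rest of the two-point PEE is a universal function of the mass. The central and lens geometries take the roles that the spherical and hyperbolic geometries have in \cite{Ju}, and they give the two optimal entropy bounds \eqref{range}.

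These results concern the classical RT formula on time-symmetric slices of disc topology. We have not treated extrinsic curvature, higher dimensions or bulk quantum corrections. We also assumed $\mu\ge0$, which excludes some matter that is allowed in AdS, such as scalars with negative mass squared in regions where the potential dominates.

Two questions remain open within this setting. For $R_0<R\le r_s$, each part of the weight $\C(M)$ can be moved by some modification, but we have not determined the largest amount moved by a single one. We also have not characterized which measures $\nu$ obeying \eqref{split} arise from an admissible geometry.

\begin{thebibliography}{99}
\bibitem{RT} S.~Ryu and T.~Takayanagi, \emph{Holographic derivation of entanglement entropy from AdS/CFT}, hep-th/0603001.
\bibitem{Czech} B.~Czech, L.~Lamprou, S.~McCandlish and J.~Sully, \emph{Integral geometry and holography}, arXiv:1505.05515.
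\bibitem{Wen} Q.~Wen, \emph{Formulas for partial entanglement entropy}, arXiv:1910.10978.
\bibitem{Ju} X.-X.~Ju, T.-Z.~Lai, B.-H.~Liu, W.-B.~Pan and Y.-W.~Sun, \emph{Entanglement structures from modified IR geometry}, arXiv:2404.02737.
\bibitem{Ji} X.~Ji, X.-X.~Ju, Y.-W.~Sun, Y.-T.~Wang and H.-L.~Zhou, \emph{Holographic geometry/real-space entanglement correspondence and metric reconstruction}, arXiv:2505.08534.
\bibitem{Ju2} X.-X.~Ju, B.-H.~Liu, Y.-W.~Sun, B.-Y.~Xu and Y.~Zhao, \emph{Holographic multipartite entanglement structures in IR modified geometries}, arXiv:2512.20397.
\bibitem{Ent} V.~Balasubramanian, B.~D.~Chowdhury, B.~Czech and J.~de~Boer, \emph{Entwinement and the emergence of spacetime}, arXiv:1406.5859.
\bibitem{Shadow} B.~Freivogel, R.~Jefferson, L.~Kabir, B.~Mosk and I-S.~Yang, \emph{Casting shadows on holographic reconstruction}, arXiv:1412.5175.
\bibitem{Lashkari} N.~Lashkari, C.~Rabideau, P.~Sabella-Garnier and M.~Van~Raamsdonk, \emph{Inviolable energy conditions from entanglement inequalities}, arXiv:1412.3514.
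\bibitem{MS} A.~Milekhin and N.~Sukhov, \emph{All holographic systems have scar states}, arXiv:2307.11348.
\bibitem{KL} J.~Koeller and S.~Leichenauer, \emph{Holographic proof of the quantum null energy condition}, arXiv:1512.06109.
\bibitem{deBoer} J.~de~Boer, F.~M.~Haehl, M.~P.~Heller and R.~C.~Myers, \emph{Entanglement, holography and causal diamonds}, arXiv:1606.03307.
\bibitem{Czech2} B.~Czech, L.~Lamprou, S.~McCandlish, B.~Mosk and J.~Sully, \emph{Equivalent equations of motion for gravity and entropy}, arXiv:1608.06282.
\bibitem{Ma} C.-T.~Ma, \emph{Bulk energy and volume response of entanglement wedge polygons from interval entropies}, arXiv:2611.12715.
\bibitem{Borisenko} A.~Borisenko, \emph{Reverse isoperimetric inequality in two-dimensional Alexandrov spaces}, arXiv:1605.09150.
\bibitem{Drach} K.~Drach, \emph{Inradius estimates for convex domains in 2-dimensional Alexandrov spaces}, arXiv:1808.08184.
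\bibitem{AB} B.~Andrews and P.~Bryan, \emph{Curvature bound for curve shortening flow via distance comparison and a direct proof of Grayson's theorem}, arXiv:0908.2682.
\bibitem{CEG} R.~D.~Canary, D.~B.~A.~Epstein and P.~Green, \emph{Notes on notes of Thurston}, in LMS Lecture Note Series 111, Cambridge University Press (1987), section I.1.4.
\bibitem{HT} M.~Headrick and T.~Takayanagi, \emph{A holographic proof of the strong subadditivity of entanglement entropy}, arXiv:0704.3719.
\end{thebibliography}

\end{document}
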